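\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tV}{\widetilde{V}}

\begin{document}

\title{On the real Shafarevich conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shafarevich asked whether the universal cover of a complex projective manifold is holomorphically convex. For real varieties with no real points, Aguilar and Garay conjectured a stronger property, involving a lift of complex conjugation to the universal cover.

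We disprove their conjecture in every dimension $n\geq 2$, by examples with infinite fundamental group for which every lift fails. We also determine exactly when it holds if the fundamental group has a faithful semisimple representation over $\Z$. In that case it holds for all lifts of infinite order, because the quotients of the universal cover by cyclic groups are holomorphically convex.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{The real Shafarevich conjecture}

Let $X$ be a smooth projective geometrically connected variety over $\R$, and let $\tX$ be the universal cover of $X(\C)$. The Shafarevich conjecture for $X(\C)$ is the assertion that $\tX$ is holomorphically convex, that is, admits a proper holomorphic map to a Stein space. It was proved by Eyssidieux \cite{Eys} when $\pi_1(X(\C))$ has a faithful semisimple complex representation. Eyssidieux, Katzarkov, Pantev and Ramachandran \cite{EKPR} removed the semisimplicity hypothesis.

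Aguilar and Garay \cite{AG} have proposed a refinement that takes the real structure into account. Call \emph{lift} an antiholomorphic automorphism $\tau$ of $\tX$ lying over the complex conjugation of $X(\C)$. When $X(\R)\neq\varnothing$, their refinement is equivalent to the classical statement (Proposition \ref{realpoints}). Its new content lies in the case $X(\R)=\varnothing$.

Let $S$ be a complex space, and let $\tau_S$ be an antiholomorphic automorphism of $S$ with no fixed point, such that $\langle\tau_S\rangle$ acts properly discontinuously. Following \cite[\S 2.3]{AG}, the pair $(S,\tau_S)$ is \emph{dianalytic Stein} if some $\tau_S$-invariant continuous strictly plurisubharmonic function on $S$ induces an exhaustion of $S/\langle\tau_S\rangle$. The pair $(\tX,\tau)$ is \emph{dianalytic holomorphically convex} if it admits a proper equivariant holomorphic map to a dianalytic Stein pair.

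\begin{conj}[{\cite[Conjectures 1.2 and 2.1]{AG}}]\label{conj}
If $X(\R)=\varnothing$, the pair $(\tX,\tau)$ is dianalytic holomorphically convex.
\end{conj}

The statement can be read for all lifts or for some lift. Under either reading it has degenerate exceptions, such as the conic with no real points, for which $\tX$ is compact.\footnote{The conic also shows that \cite[Theorem 4.2]{AG}, on nilpotent covers, needs a further hypothesis. Its proof uses that the lift has no fixed point on the universal cover of the Albanese variety.} The situation envisaged in \cite{AG} is that in which $\tau^2$ is a nontrivial deck transformation. Our first result shows that the conjecture is false there too, under both readings, even if the fundamental group is required to be infinite.

\begin{thm}\label{counter}
For every $n\geq 2$, there is a smooth projective geometrically connected real variety $X$ of dimension $n$, with $X(\R)=\varnothing$, such that:
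\begin{enumerate}
\item[(i)] $\pi_1(X(\C))\simeq\Z^4\rtimes\Z/2\Z$, and $\tX$ is holomorphically convex.
\item[(ii)] The square of every lift is a nontrivial deck transformation.
\item[(iii)] For no lift $\tau$ is $(\tX,\tau)$ dianalytic holomorphically convex.
\end{enumerate}
If $n=2$, Conjecture \ref{conj} holds, for all lifts, on some arbitrarily small real deformations of $X$.
\end{thm}

By the last assertion, the validity of Conjecture \ref{conj} cannot be read off the equivariant topology of $X(\C)$.

\subsection{Dependence on the lift}

In these examples, each lift stabilizes a connected compact curve. Our second result is that, for a large class of fundamental groups, this is the only kind of obstruction.

Say that a group is \emph{integral reductive} if a subgroup of finite index has a faithful representation in $\GL_N(\Z)$ that is semisimple over $\C$. By restriction of scalars, one may replace $\Z$ by the ring of integers of a number field. Examples include finitely generated virtually abelian groups, Zariski-dense subgroups of arithmetic subgroups of reductive groups, and monodromy groups of polarized variations of $\Z$-Hodge structure.

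\begin{thm}\label{main}
Suppose that $X(\R)=\varnothing$ and that $\pi_1(X(\C))$ is integral reductive. Let $\tau$ be a lift. Then $(\tX,\tau)$ is dianalytic holomorphically convex if and only if $\tau$ stabilizes no nonempty connected compact analytic subset of $\tX$. In particular, Conjecture \ref{conj} holds for all lifts of infinite order.
\end{thm}

The cases considered in \cite{AG} are those of curves and of nilpotent fundamental groups. Theorem \ref{main} rests on a statement over $\C$ that may be of independent interest.

\begin{thm}\label{cyclic}
Let $V$ be a connected complex projective manifold whose fundamental group is integral reductive, and let $Y$ be the Remmert reduction of its universal cover $\tV$. Then $Y/\langle\gamma\rangle$ is Stein for every $\gamma\in\pi_1(V)$. In particular, $\tV/\langle\gamma\rangle$ is holomorphically convex.
\end{thm}

Unlike the covers studied in \cite{Eys,EKPR}, these are usually not Galois. Cyclic groups cannot be replaced by abelian ones, since abelian surfaces have noncompact covers with no nonconstant holomorphic function; we refer to Napier \cite{Napier} for the convexity of general covers. The closest result known to us is Miebach's theorem \cite{Miebach} that quotients of bounded homogeneous domains by discrete cyclic groups are Stein. Theorem \ref{cyclic} requires no homogeneity and no curvature hypothesis.

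We do not treat lifts of infinite order for arbitrary fundamental groups. That question contains the classical Shafarevich conjecture (Proposition \ref{contains}), on which we prove nothing new.

\subsection{Strategy of the proof}

The examples of Theorem \ref{counter} come from an abelian surface with an antiholomorphic automorphism of square $-1$. All of its lifts to $\C^2$ have a fixed point. We make the action free by the method of Godeaux and Serre \cite{Serre}, which turns these fixed points into stable compact subvarieties.

To prove Theorem \ref{cyclic}, we construct $\gamma$-invariant plurisubharmonic functions. As in \cite{Eys}, we use the harmonic bundles of Corlette and Simpson. The logarithm of the norm of a flat section is plurisubharmonic. If the section is an eigenvector of $\gamma$, this function only changes by a constant under $\gamma$, and suitable positive combinations are invariant.

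One flat connection does not yield enough positivity in this way, essentially because it only detects the real parts of the eigenforms of the Higgs field. We also use the flat connection obtained by multiplying the Higgs field by $i$. As the group is cyclic, invariance is a single linear condition on the coefficients, and the two connections together give strict positivity wherever the Higgs field is nonzero (Proposition \ref{positivity}). The other directions are handled using that $Y$ is Stein. Integrality provides an exhaustion.

\subsection{Structure of the paper}

Section \ref{s1} relates the notions of \cite{AG} to the Remmert reduction, and Section \ref{s2} contains the counterexamples. In Section \ref{s3}, we construct invariant functions from flat sections. Theorems \ref{cyclic} and \ref{main} are proved in Section \ref{s4}, which does not depend on Section \ref{s2}.

\section{Lifts and the Remmert reduction}\label{s1}

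\subsection{Stein spaces}

Complex spaces are reduced and second countable, and we abbreviate plurisubharmonic to psh. We will use the following classical facts.

\begin{enumerate}
\item[(S1)] A Stein space has a smooth strictly psh exhaustion. A complex space with a continuous strictly psh exhaustion is Stein (\cite{Nar}, \cite[Theorem 6.1]{FN}).
\item[(S2)] A continuous function on a complex space is psh if its pull-back by every holomorphic map from a disc is subharmonic \cite[Theorem 5.3.1]{FN}.
\item[(S3)] Unramified covers of Stein spaces are Stein \cite{Stein,LeBarz}. So are quotients of Stein spaces by finite groups, and spaces with a finite map to a Stein space.
\end{enumerate}

A holomorphically convex manifold $M$ has a Remmert reduction $r:M\to Y$ \cite{Cartan}. It is a proper surjective map to a Stein space, with $r_*\mathcal{O}_M=\mathcal{O}_Y$, whose fibers are the maximal connected compact analytic subsets of $M$. It follows that holomorphic and antiholomorphic automorphisms of $M$ descend to $Y$. As $r$ is proper and surjective, a group acting properly discontinuously on $M$ also does so on $Y$.

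\subsection{Varieties with real points}

If $X(\R)\neq\varnothing$, a lift fixing a point above $X(\R)$ is an involution. Given a lift $\tau$ that is an involution, Aguilar and Garay call $(\tX,\tau)$ \emph{real holomorphically convex} if it has a proper equivariant holomorphic map to a Stein space endowed with an antiholomorphic involution. This is the property predicted by \cite[Conjecture 1.1]{AG}.

\begin{prop}\label{realpoints}
Such a pair $(\tX,\tau)$ is real holomorphically convex if and only if $\tX$ is holomorphically convex.
\end{prop}

\begin{proof}
One implication holds by definition. For the other, $\tau$ descends to the Remmert reduction.
\end{proof}

\subsection{Varieties with no real points}

Suppose that $X(\R)=\varnothing$, and let $\tau$ be a lift. It has no fixed point. As $\tau^2$ is a deck transformation, $\langle\tau\rangle$ acts properly discontinuously.

\begin{prop}\label{necessary}
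If $(\tX,\tau)$ is dianalytic holomorphically convex, then $\tX$ is holomorphically convex, and $\tau$ stabilizes no nonempty connected compact analytic subset.
\end{prop}

\begin{proof}
Let $f:(\tX,\tau)\to(S,\tau_S)$ be a proper equivariant holomorphic map to a dianalytic Stein pair, and let $\varphi$ be a function on $S$ as in the definition. If $\tau_S$ has finite order, $\varphi$ is an exhaustion of $S$, so $S$ is Stein by (S1). Otherwise, the torsion-free group $\langle\tau_S\rangle$ acts properly discontinuously, hence freely. Then $\varphi$ induces a strictly psh exhaustion of $S/\langle\tau_S^2\rangle$, and $S$ is Stein by (S1) and (S3).

Thus $\tX$ is holomorphically convex, and $f$ contracts every nonempty connected compact analytic subset to a point. If such a subset were $\tau$-stable, this point would be fixed by $\tau_S$.
\end{proof}

\begin{prop}\label{sufficient}
Suppose that $\tX$ is holomorphically convex, with Remmert reduction $Y$, and that one of the following holds:
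\begin{enumerate}
\item[(i)] $\tau$ has finite order and stabilizes no nonempty connected compact analytic subset.
\item[(ii)] $\tau$ has infinite order and $Y/\langle\tau^2\rangle$ is Stein.
\end{enumerate}
Then $(\tX,\tau)$ is dianalytic holomorphically convex.
\end{prop}

\begin{proof}
In both cases, $\tau$ stabilizes no fiber of $\tX\to Y$; in case (ii), this follows from proper discontinuity. The induced automorphism $\tau_Y$ of $Y$ therefore has no fixed point. We check that $(Y,\tau_Y)$ is dianalytic Stein.

Antiholomorphic automorphisms preserve strict plurisubharmonicity. In case (i), average a smooth strictly psh exhaustion of $Y$ over $\langle\tau_Y\rangle$. In case (ii), average a smooth strictly psh exhaustion of $Y/\langle\tau^2\rangle$ under the involution induced by $\tau$, and pull it back by the unramified cover $Y\to Y/\langle\tau^2\rangle$.
\end{proof}

\section{The counterexamples}\label{s2}

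Fix $n\geq 2$, and an integer $m\geq 2$ such that $2m+1>n$.

\subsection{A free action of order four}

Define $j:\C^2\to\C^2$ by $j(v_1,v_2)=(-\overline{v}_2,\overline{v}_1)$. This antilinear map satisfies $j^2=-1$, and acts on the abelian surface $T:=\C^2/\Z[i]^2$. Its fixed set $F\subset T$ consists of $2$-torsion points, so it is finite.

Define $\kappa$ on $\C^{2m}\oplus(\C^2)^m$ by $\kappa(x,y)=(\overline{x},jy_1,\dots,jy_m)$. It induces an antiholomorphic automorphism of $\mathbb{P}^{4m-1}(\C)$ of order $4$, with $\kappa^2[x:y]=[x:-y]$.

\begin{lem}\label{GS}
There are smooth connected $\kappa$-stable subvarieties $C\subset Z$ of $\mathbb{P}^{4m-1}(\C)$, of dimensions $1$ and $2m-1$, such that $Z$ is simply connected and $\kappa^2$ has no fixed point on $Z$.
\end{lem}

\begin{proof}
The quadratic forms $q=q'(x)+q''(y)$ form a linear system without base points, on which $q\mapsto\overline{q\circ\kappa}$ is an antilinear involution. Its fixed vectors are Zariski-dense, and define $\kappa$-stable quadrics. Choose general fixed vectors $q_1,\dots,q_{4m-2}$, and set
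$$Z:=\{q_1=\dots=q_{2m}=0\},\qquad C:=\{q_1=\dots=q_{4m-2}=0\}.$$
By Bertini's theorem, these are smooth complete intersections. By the Lefschetz theorem, they are connected and $Z$ is simply connected. The fixed locus of $\kappa^2$ is the union of two linear subspaces of dimension $2m-1$, so it misses $Z$.
\end{proof}

The automorphism $g:=(j,\kappa)$ generates a free action of $\Z/4\Z$ on $T\times Z$. Hence $(T\times Z)/\langle g^2\rangle$ is a projective manifold on which $g$ induces an antiholomorphic involution without fixed points. By GAGA and Galois descent, it is the set of complex points of a smooth projective real variety $W$ of dimension $2m+1$, with $W(\R)=\varnothing$. The subset $(F\times C)/\langle g^2\rangle$ defines a smooth, not necessarily connected, real curve $B\subset W$.

The universal cover of $W(\C)$ is $\C^2\times Z$. Consider the maps
\begin{equation}\label{lifts}
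\tau_{e,\lambda}(v,z):=(j^ev+\lambda,\kappa^ez),\qquad e\in\Z/4\Z,\quad\lambda\in\Z[i]^2.
\end{equation}
Those with $e$ even are the deck transformations, and those with $e$ odd are the lifts.

\begin{lem}\label{stable}
If $e$ is odd, $\tau_{e,\lambda}$ has order $4$ and stabilizes a connected compact curve lying over $B(\C)$.
\end{lem}

\begin{proof}
The square of $\tau_{e,\lambda}$ is the nontrivial involution $(v,z)\mapsto(-v+\lambda+j^e\lambda,\kappa^2z)$. The vector $v_0:=\frac12(\lambda+j^e\lambda)$ satisfies $j^ev_0+\lambda=v_0$. Its image in $T$ is fixed by $j^e$, hence by $j$. The curve $\{v_0\}\times C$ has the required properties.
\end{proof}

\subsection{Complete intersections}

We now lower the dimension while keeping the curve $B$, by a Bertini argument of the kind found in \cite{KA}.

\begin{proof}[Proof of Theorem \ref{counter}]
Embed $W$ in a real projective space. Let $W'\subset W$ be a smooth geometrically connected subvariety of dimension $\geq 3$ containing $B$. Choose $k\geq 2$ so large that the forms of degree $k$ vanishing on $B$ generate $\mathcal{I}_{B/W'}(k)$. A general such form cuts out a divisor of $W'$ that is smooth away from $B$, by Bertini's theorem. The divisor is also smooth along $B$: the form induces a general section of the globally generated bundle $N_{B/W'}^\vee(k)$, of rank $\geq 2$ on a curve, and this section vanishes nowhere. The form may be chosen real, since real forms are Zariski-dense.

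Starting from $W$ and iterating, we obtain a smooth real complete intersection $X\subset W$ of dimension $n$ containing $B$. It has no real points. By the Lefschetz theorem, $X(\C)$ is connected and
$$\pi_1(X(\C))=\pi_1(W(\C))=\Z^4\rtimes\Z/2\Z.$$
Thus $\tX$ is the inverse image of $X(\C)$ in $\C^2\times Z$. Its projection to $\C^2$ is proper, which proves (i). Its lifts are the restrictions of the maps (\ref{lifts}) with $e$ odd. Assertions (ii) and (iii) follow from Lemma \ref{stable} and Proposition \ref{necessary}.

Suppose that $n=2$. Then $X$ is cut out by $2m-1$ hypersurfaces of degrees $\geq 2$. Let $Z'$ be a fiber of $W(\C)\to T/\{\pm1\}$; it has dimension $2m-1$. If hypersurfaces $H_1,\dots,H_{2m-1}$ of these degrees meet $Z'$ in an infinite set, some $H_l$ contains a positive-dimensional component of $Z'\cap H_1\cap\dots\cap H_{l-1}$. This imposes at least three linear conditions on $H_l$. As the fibers depend on two parameters, a general complete intersection $X'$ of these degrees is finite over $T/\{\pm1\}$.

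We may choose such an $X'$ smooth, with real equations arbitrarily close to those of $X$. Its universal cover is finite over $\C^2$, hence Stein, so its connected compact analytic subsets are points. Its lifts have order $4$ and no fixed point. Proposition \ref{sufficient} (i) applies to all of them.
\end{proof}

\section{Invariant plurisubharmonic functions}\label{s3}

Throughout this section, $V$ is a connected complex projective manifold, $\Gamma:=\pi_1(V)$, and $\rho:\Gamma\to\GL_N(\Z)$ is a faithful semisimple representation that is trivial modulo $3$. We identify $\Gamma$ with its image, and fix $\gamma\in\Gamma$.

A root of unity $\zeta$ such that $(\zeta-1)/3$ is an algebraic integer equals $1$. Hence an element of $\Gamma$ whose eigenvalues are roots of unity is unipotent. In particular, $\Gamma$ is torsion-free.

For a smooth function $u$ and a tangent vector $\xi$ of type $(1,0)$, we write $\Lv u(\xi):=\partial\overline{\partial}u(\xi,\overline{\xi})$ for the Levi form.

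\subsection{Norms of flat sections}

Let $(E,D)$ be the complex flat bundle on $V$ attached to $\rho$. By theorems of Corlette and Simpson (\cite{Corlette}, \cite[\S 1 and \S 4]{Simpson}), it has a Hermitian metric for which
$$D=\nabla+\theta+\theta^*,$$
where $\nabla$ is unitary, $\theta$ is an $\End(E)$-valued $(1,0)$-form with $\nabla^{0,1}\theta=0$, and the connections
$$D_t:=\nabla+t\theta+\overline{t}\theta^*\qquad(t\in\C,\ |t|=1)$$
are all flat. Such data are called a harmonic bundle, with Higgs field $\theta$. The bundle $(E,D_t)$ is harmonic for the same metric, with Higgs field $t\theta$. Sums, duals, tensor products and exterior powers of harmonic bundles are harmonic. We keep the same notation for the pull-backs to $\tV$, and take Hermitian products to be linear in the first variable.

We record a standard computation, valid for any harmonic bundle.

\begin{lem}\label{Levi}
Let $v$ be a nonzero flat section over $\tV$, let $\xi$ be a $(1,0)$-vector at $x\in\tV$, and set $\Theta:=\theta(\xi)$. Then
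\begin{equation}\label{norm}
\partial|v|^2(\xi)=-2\langle\Theta v,v\rangle,\qquad\Lv|v|^2(\xi)=2|\Theta v|^2+2|\Theta^*v|^2.
\end{equation}
If $e:=v(x)/|v(x)|$ and $P$ is the orthogonal projection onto $e^\perp$, the function $b:=\log|v|^2$ satisfies
\begin{equation}\label{lognorm}
\partial b(\xi)=-2\langle\Theta e,e\rangle,\qquad\Lv b(\xi)=2|P\Theta e|^2+2|P\Theta^*e|^2.
\end{equation}
\end{lem}

\begin{proof}
Extend $\xi$ to a local holomorphic vector field, so that $\nabla_{\overline\xi}\Theta=0$. Flatness of $v$ means that $\nabla_\xi v=-\Theta v$ and $\nabla_{\overline\xi}v=-\Theta^*v$. Therefore
$$\xi|v|^2=\langle\nabla_\xi v,v\rangle+\langle v,\nabla_{\overline\xi}v\rangle=-2\langle\Theta v,v\rangle,$$
and $\overline\xi\xi|v|^2=2\langle\Theta\Theta^*v,v\rangle+2\langle\Theta v,\Theta v\rangle$. This proves (\ref{norm}). We deduce (\ref{lognorm}) from $\Lv b=|v|^{-2}\Lv|v|^2-|\partial b|^2$.
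\end{proof}

The group $\Gamma$ acts on the space of flat sections over $\tV$ by monodromy, and
\begin{equation}\label{equivariance}
|v|(ax)=|a^{-1}v|(x)\qquad\text{for }a\in\Gamma,\ x\in\tV.
\end{equation}

\subsection{Eigenvectors and characters}

Let $H\subset\GL_{N,\Q}$ be the Zariski closure of $\langle\gamma\rangle$. The group $\Lambda:=\Gamma\cap H(\Q)$ is abelian.

For each $t\in\{1,i\}$, choose a $\Lambda$-stable complete flag $(F_{t,k})_{1\leq k\leq N}$ in the space of $D_t$-flat sections of $E$ over $\tV$. A generator $v_{t,k}$ of $\bigwedge^kF_{t,k}$ is a $D_t$-flat section of $\bigwedge^kE$, on which $\Lambda$ acts by a character $\mu_{t,k}$. Since $\Lambda$ is abelian, its finite-dimensional representations are direct sums of generalized eigenspaces. There is thus a nonzero $D_t$-flat section $v'_{t,k}$ of the dual bundle on which $\Lambda$ acts by $\mu_{t,k}^{-1}$. Set
$$b_{t,k}:=\log|v_{t,k}|^2,\qquad b'_{t,k}:=\log|v'_{t,k}|^2,\qquad c_{t,k}:=-2\log|\mu_{t,k}|.$$
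The first two are smooth psh functions by (\ref{lognorm}). By (\ref{equivariance}), for $a\in\Lambda$,
$$b_{t,k}\circ a=b_{t,k}+c_{t,k}(a),\qquad b'_{t,k}\circ a=b'_{t,k}-c_{t,k}(a).$$

Let $\mathcal{C}$ be the real span of the homomorphisms $c_{t,k}:\Lambda\to\R$. For each $c\in\mathcal{C}$, we may fix a linear combination $b_c$ of the $b_{t,k}$ and $b'_{t,k}$, \emph{with nonnegative coefficients}, such that
\begin{equation}\label{bc}
b_c\circ a=b_c+c(a)\qquad\text{for }a\in\Lambda.
\end{equation}
Choose a basis $c_1,\dots,c_l$ of $\{c\in\mathcal{C}\mid c(\gamma)=0\}$, and define
$$\pi:=(c_1,\dots,c_l):\Lambda\to\R^l,\qquad A:=\Ker(\pi).$$
Then $\gamma\in A$, and the restrictions to $A$ of the elements of $\mathcal{C}$ form a vector space of dimension at most $1$. We will work with $A$ rather than with $\langle\gamma\rangle$.

\begin{lem}\label{discrete}
Every bounded subset of $\pi(\Lambda)$ is finite.
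\end{lem}

\begin{proof}
Let $\ell:=(c_{1,1},\dots,c_{1,N}):\Lambda\to\R^N$. Since $D_1=D$, the vector $\ell(a)$ records, up to an invertible linear map, the logarithms of the moduli of the eigenvalues of the integer matrix $a$. A bound on $\ell(a)$ leaves finitely many possible characteristic polynomials for $a$. Hence bounded subsets of $\ell(\Lambda)$ are finite.

By Kronecker's theorem, the eigenvalues of the elements of $U:=\Ker(\ell)$ are roots of unity, so these elements are unipotent. The unipotent elements of $H$ form the Zariski closure of the group generated by the unipotent part $\gamma_u$ of $\gamma$, as follows from the Jordan decomposition of commutative groups \cite[Theorem 4.7]{Borel}. Thus $U$ is a discrete subgroup of $\exp(\R\log\gamma_u)$, and is cyclic.

Now let $a$ vary in a subset of $\Lambda$ on which $\pi$ is bounded. If $\alpha$ is a linear form on $\R^N$ vanishing on $\ell(\gamma)$, then $\alpha\circ\ell$ is a combination of $c_1,\dots,c_l$. So $\ell(a)$ stays at bounded distance from $\R\ell(\gamma)$, hence from $\Z\ell(\gamma)$. It follows that $a$ stays in finitely many cosets of $\langle\gamma\rangle U$. We conclude because $\pi(\langle\gamma\rangle U)=\pi(U)$ is a cyclic subgroup of $\R^l$.
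\end{proof}

\subsection{An exhaustion}

\begin{prop}\label{exhaustion}
There is a smooth $A$-invariant psh function $\varphi_0\geq0$ on $\tV$ that induces an exhaustion of $\tV/A$.
\end{prop}

\begin{proof}
By Chevalley's theorem \cite[Theorem 5.1]{Borel}, $H$ is the stabilizer of a line in a rational representation of $\GL_{N,\Q}$. We may take this representation to be $M\otimes\Q$, where $M$ is a finite sum of tensor products of copies of $\Z^N$ and of its dual. Let $w\in M$ be a primitive vector on the line. An element of $\Gamma$ belongs to $\Lambda$ if and only if it sends $w$ to $\pm w$. Viewing $w$ as a flat section of the corresponding harmonic bundle, we get a $\Lambda$-invariant psh function $|w|^2$.

This function is an exhaustion of $\tV/\Lambda$. Indeed, let $K\subset\tV$ be a compact set with $\Gamma K=\tV$. Suppose that $|w|(gx)\leq R$, with $g\in\Gamma$ and $x\in K$. By (\ref{equivariance}), $g^{-1}w$ lies in a bounded, hence finite, subset of $M$. So $g$ lies in a finite union of right cosets of $\Lambda$.

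Now set
$$\varphi_0:=|w|^2+\sum_{h=1}^l\big(\exp(b_{c_h})+\exp(b_{-c_h})\big).$$
It is psh, and $A$-invariant by (\ref{bc}). A sublevel set of $\varphi_0$ is contained in $\Lambda K'$ for some compact set $K'$. If $ax$ belongs to it, with $a\in\Lambda$ and $x\in K'$, then (\ref{bc}) bounds all the $\pm c_h(a)$ from above. By Lemma \ref{discrete}, $a$ lies in finitely many cosets of $A$.
\end{proof}

\subsection{Positivity along the Higgs field}

The next proposition is where the connection $D_i$ is needed.

\begin{prop}\label{positivity}
There is a smooth $A$-invariant psh function $\varphi_1\geq0$ on $\tV$ with the following property. For every compact set $K\subset\tV$, there is $\varepsilon>0$ such that $\Lv\varphi_1(\xi)\geq\varepsilon|\theta(\xi)|^2$ for all $(1,0)$-vectors $\xi$ at points of $K$.
\end{prop}

\begin{proof}
Choose $c\in\mathcal{C}$ and real numbers $s_{t,k}$ such that $c_{t,k}|_A=s_{t,k}\,c|_A$ for all $t$ and $k$. The functions
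$$\beta_0:=b_c+b_{-c},\qquad
\beta_{t,k}:=\begin{cases}b_{t,k}+s_{t,k}\,b_{-c}&\text{if }s_{t,k}\geq0,\\ b_{t,k}-s_{t,k}\,b_{c}&\text{if }s_{t,k}<0\end{cases}$$
are psh and $A$-invariant. Set $\varphi_1:=\sum_\beta\exp(\beta)$, where $\beta$ runs over this list.

Fix $x\in\tV$. For each of the nonnegative combinations $b$ of the $b_{t,k}$ and $b'_{t,k}$ considered above, the formulas (\ref{lognorm}), applied with the Higgs fields $t\theta$, give
$$\partial b(\xi)=\lambda_b(\theta(\xi)),\qquad\Lv b(\xi)=q_b(\theta(\xi)).$$
Here $\lambda_b$ is a linear form and $q_b$ is a positive semidefinite real quadratic form. Both are defined by these formulas on all of $\End(E_x)$, are linear in the coefficients of the combination, and depend continuously on $x$. Consequently $\Lv\varphi_1(\xi)=Q_x(\theta(\xi))$, where
$$Q_x:=\sum_\beta e^{\beta(x)}\big(q_\beta+|\lambda_\beta|^2\big).$$
By compactness, it suffices to show that $Q_x$ is positive definite.

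Let $\Theta\in\End(E_x)$ be such that $Q_x(\Theta)=0$. Then $q_{b_{t,k}}(\Theta)=0$ for all $t$ and $k$. By (\ref{lognorm}), the derivations of $\bigwedge^kE_x$ induced by $\Theta$ and $\Theta^*$ preserve the line spanned by $v_{t,k}(x)$. Hence $\Theta$ and $\Theta^*$ preserve the subspaces $F_{t,k}(x)\subset E_x$. In particular, $\Theta$ is diagonal in an orthonormal basis adapted to either flag. Moreover,
$$\lambda_{b_{t,k}}(\Theta)=-2\tr\big(t\Theta|_{F_{t,k}(x)}\big).$$

Put $\nu:=\lambda_{b_c}(\Theta)\in\C$. The vanishing of $\lambda_{\beta_0}(\Theta)$ gives $\lambda_{b_{-c}}(\Theta)=-\nu$. That of $\lambda_{\beta_{t,k}}(\Theta)$ then gives $\lambda_{b_{t,k}}(\Theta)=s_{t,k}\nu$. Taking differences in $k$, we see that all the eigenvalues of $t\Theta$ belong to $\R\nu$. This holds for $t=1$ and for $t=i$, with the same $\nu$. As $\R\nu\cap i\R\nu=\{0\}$, the eigenvalues of $\Theta$ vanish. Since $\Theta$ is diagonalizable, $\Theta=0$.
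\end{proof}

\subsection{A partition of unity}

\begin{lem}\label{partition}
There is a smooth function $\chi\geq0$ on $\tV$ such that:
\begin{enumerate}
\item[(i)] The functions $\chi\circ a$, for $a\in A$, form a locally finite partition of unity.
\item[(ii)] $\chi$ is constant on connected compact analytic subsets.
\item[(iii)] Over each compact set, $|\partial\chi(\xi)|\leq C|\theta(\xi)|$ and $|\Lv\chi(\xi)|\leq C|\theta(\xi)|^2$ for some constant $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{P}$ be the manifold of positive definite Hermitian forms on the space $\C^N$ of $D$-flat sections of $E$. Define $f:\tV\to\mathcal{P}$ by $f(x)(v)=|v(x)|^2$. It is equivariant by (\ref{equivariance}). The discrete torsion-free group $A\subset\GL_N(\Z)$ acts properly and freely on $\mathcal{P}=\GL_N(\C)/\mathrm{U}(N)$. So there is a smooth function $\chi_0\geq0$ on $\mathcal{P}$ whose translates form a locally finite partition of unity. The function $\chi:=\chi_0\circ f$ satisfies (i).

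By polarization, the real linear coordinates of $f$ are linear combinations of functions $|v|^2$ with $v$ flat. The latter are psh, hence constant on connected compact analytic subsets, which gives (ii). They satisfy the estimates of (iii) by (\ref{norm}), and so does $\chi$ by the chain rule.
\end{proof}

\section{Proof of the convexity theorems}\label{s4}

\subsection{Cyclic quotients}

\begin{proof}[Proof of Theorem \ref{cyclic}]
The manifold $\tV$ is holomorphically convex by Eyssidieux's theorem \cite{Eys}, applied to a finite \'etale cover of $V$. Let $r:\tV\to Y$ be its Remmert reduction. For $k\geq1$, the space $Y/\langle\gamma\rangle$ is a quotient of $Y/\langle\gamma^k\rangle$ by a finite group. By (S3), we may therefore replace $V$ by a finite \'etale cover and $\gamma$ by a power, and assume that we are in the setting of Section \ref{s3}.

Being torsion-free, $\Gamma$ acts freely on $Y$, and $Y/\langle\gamma\rangle\to Y/A$ is an unramified cover. By (S1) and (S3), it suffices to find a continuous strictly psh exhaustion of $Y/A$.

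Set $\varphi:=\varphi_0+\varphi_1$, with $\varphi_0$ and $\varphi_1$ as in Propositions \ref{exhaustion} and \ref{positivity}. Let $\psi\geq0$ be the pull-back to $\tV$ of a smooth strictly psh exhaustion of $Y$, and define
$$u:=\sum_{a\in A}(\chi\circ a)(\psi\circ a),$$
with $\chi$ as in Lemma \ref{partition}. The functions $\varphi$ and $u$ are smooth, nonnegative, $A$-invariant and constant on the fibers of $r$. They descend to continuous functions on $Y/A$, the first of which is an exhaustion.

Choose a locally finite cover of $Y/A$ by small relatively compact open sets $\Omega_\alpha$. We identify each of them with a relatively compact open subset of $Y$, and we may assume that a neighbourhood of its closure has a holomorphic embedding into an affine space. Let $z_\alpha$ be the composition of this embedding with $r$.

The set $r^{-1}(\Omega_\alpha)$ is relatively compact, so only finitely many terms of $u$ are nonzero on it. For the corresponding $a\in A$, there are constants $\varepsilon_\alpha>0$ and $C$ such that, on this set,
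$$\Lv(\psi\circ a)(\xi)\geq2\varepsilon_\alpha|dz_\alpha(\xi)|^2,\qquad|\partial(\psi\circ a)(\xi)|\leq C|dz_\alpha(\xi)|.$$
The Leibniz rule and Lemma \ref{partition} now give
\begin{align*}
\Lv u(\xi)&\geq2\varepsilon_\alpha|dz_\alpha(\xi)|^2-C'|dz_\alpha(\xi)|\,|\theta(\xi)|-C'|\theta(\xi)|^2\\
&\geq\varepsilon_\alpha|dz_\alpha(\xi)|^2-C''|\theta(\xi)|^2.
\end{align*}
By Proposition \ref{positivity}, there is thus a constant $C_\alpha$ such that
\begin{equation}\label{estimate}
\Lv u+C_\alpha\Lv\varphi\geq\varepsilon_\alpha|dz_\alpha|^2\qquad\text{on }r^{-1}(\Omega_\alpha).
\end{equation}

Each sublevel set of $\varphi$ in $Y/A$ meets only finitely many $\Omega_\alpha$. We can therefore choose a smooth convex function $\eta:\R\to\R$, with $\eta'\geq1$, such that $\eta'\circ\varphi\geq C_\alpha$ on $\Omega_\alpha$ for all $\alpha$. Then $\Phi:=u+\eta\circ\varphi$ induces a continuous exhaustion of $Y/A$. By (\ref{estimate}), the function $\Phi_\alpha:=\Phi-\varepsilon_\alpha|z_\alpha|^2$ is psh on $r^{-1}(\Omega_\alpha)$.

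To see that $\Phi$ is strictly psh on $Y/A$, it remains to check that the continuous function induced by $\Phi_\alpha$ on $\Omega_\alpha$ is psh. Let $h:\Delta\to\Omega_\alpha$ be a holomorphic map from a disc. As $\Delta\times_Y\tV\to\Delta$ is proper and surjective, above any point of $\Delta$ there is a germ of curve not contained in a fiber. Normalizing it, we see that $h$ lifts to $\tV$ near this point after a base change $s\mapsto s^k$. The function $\Phi_\alpha\circ h$ is subharmonic after this base change, hence is subharmonic. We conclude by (S2).
\end{proof}

\subsection{The real case}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by Proposition \ref{necessary}. Conversely, $\tX$ is holomorphically convex by \cite{Eys}. If $\tau$ has finite order, Proposition \ref{sufficient} (i) shows that the condition is sufficient. If $\tau$ has infinite order, the condition holds by proper discontinuity. In that case $Y/\langle\tau^2\rangle$ is Stein by Theorem \ref{cyclic}, and Proposition \ref{sufficient} (ii) applies.
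\end{proof}

Finally, we explain why the restriction of Conjecture \ref{conj} to lifts of infinite order, with no hypothesis on the fundamental group, contains the classical conjecture.

\begin{prop}\label{contains}
Let $V$ be a connected complex projective manifold. There is a smooth projective geometrically connected real variety $X$ with no real points, all of whose lifts have infinite order, such that Conjecture \ref{conj} for any one lift implies that $\tV$ is holomorphically convex.
\end{prop}

\begin{proof}
Let $G$ be a real curve of genus one with no real points. Its lifts are orientation-reversing isometries of $\C$ without fixed points, so they have infinite order. Let $X$ be the product of $G$ with the Weil restriction of $V$ from $\C$ to $\R$. Then $X(\R)=\varnothing$, and the lifts of $X$ have infinite order because they induce lifts of $G$. If Conjecture \ref{conj} holds for one of them, $\tX$ is holomorphically convex by Proposition \ref{necessary}. As $X(\C)=G(\C)\times V\times\overline{V}$, the manifold $\tV$ is a closed submanifold of $\tX$, and is holomorphically convex as well.
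\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
R.~Aguilar and C.~Garay.
\newblock A real Shafarevich conjecture for universal covers.
\newblock Preprint, arXiv:2603.17939, 2026.

\bibitem{Borel}
A.~Borel.
\newblock {\em Linear algebraic groups}, volume 126 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, second edition, 1991.

\bibitem{Cartan}
H.~Cartan.
\newblock Quotients of complex analytic spaces.
\newblock In {\em Contributions to function theory}, pages 1--15. Tata Institute of Fundamental Research, Bombay, 1960.

\bibitem{Corlette}
K.~Corlette.
\newblock Flat $G$-bundles with canonical metrics.
\newblock {\em J. Differential Geom.}, 28:361--382, 1988.

\bibitem{Eys}
P.~Eyssidieux.
\newblock Sur la convexit\'e holomorphe des rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective alg\'ebrique complexe.
\newblock {\em Invent. Math.}, 156:503--564, 2004.

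\bibitem{EKPR}
P.~Eyssidieux, L.~Katzarkov, T.~Pantev, and M.~Ramachandran.
\newblock Linear Shafarevich conjecture.
\newblock {\em Ann. of Math. (2)}, 176:1545--1581, 2012.

\bibitem{FN}
J.~E. Forn{\ae}ss and R.~Narasimhan.
\newblock The Levi problem on complex spaces with singularities.
\newblock {\em Math. Ann.}, 248:47--72, 1980.

\bibitem{KA}
S.~L. Kleiman and A.~B. Altman.
\newblock Bertini theorems for hypersurface sections containing a subscheme.
\newblock {\em Comm. Algebra}, 7:775--790, 1979.

\bibitem{LeBarz}
P.~Le~Barz.
\newblock \`A propos des rev\^etements ramifi\'es d'espaces de Stein.
\newblock {\em Math. Ann.}, 222:63--69, 1976.

\bibitem{Miebach}
C.~Miebach.
\newblock Quotients of bounded homogeneous domains by cyclic groups.
\newblock {\em Osaka J. Math.}, 47:331--352, 2010.

\bibitem{Napier}
T.~Napier.
\newblock Convexity properties of coverings of smooth projective varieties.
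\newblock {\em Math. Ann.}, 286:433--479, 1990.

\bibitem{Nar}
R.~Narasimhan.
\newblock The Levi problem for complex spaces. II.
\newblock {\em Math. Ann.}, 146:195--216, 1962.

\bibitem{Serre}
J.-P. Serre.
\newblock Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$.
\newblock In {\em Symposium internacional de topolog\'{\i}a algebraica}, pages 24--53. Mexico City, 1958.

\bibitem{Simpson}
C.~T. Simpson.
\newblock Higgs bundles and local systems.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 75:5--95, 1992.

\bibitem{Stein}
K.~Stein.
\newblock \"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume.
\newblock {\em Arch. Math.}, 7:354--361, 1956.

\end{thebibliography}

\end{document}
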